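\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\vr}{\varrho}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vp}{\boldsymbol{\varphi}}
\newcommand{\Div}{\operatorname{div}_x}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\weak}{\rightharpoonup}

\begin{document}

\title[Weak solutions and flocking for inviscid collective hydrodynamics]{Global weak solutions and flocking for inviscid hydrodynamic models of collective behavior with pressure and singular alignment}
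\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the isentropic Euler equations in $\R^2$ and $\R^3$ with nonlocal attraction-repulsion and strongly singular alignment, without viscosity or external confinement. We prove that global weak solutions exist for all data of finite mass and energy if the alignment law is superlinear, or if it is linear and a superlinear friction is present, as in the usual models of self-propulsion. In the remaining linear case the equations hold up to a Reynolds stress carried by the vacuum. The main tool is a compactness theorem in the energy class: along approximate solutions of the Euler equations, the density converges strongly as soon as the velocity does not oscillate. When the interaction potential grows at infinity and there is no friction, the solutions approach the set of travelling flocks. The method also gives global weak solutions of the compressible Navier--Stokes equations with fractional viscosity.
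\end{abstract}

\maketitle

\section{Introduction}

Continuum models of swarms combine repulsion at short range, alignment of velocities, and attraction at long range. If the repulsion is described by a pressure, the density $\vr\ge0$ and the velocity $\vu$ solve the Euler-alignment system
\begin{equation}\label{main}
\begin{split}
\partial_t\vr+\Div(\vr\vu)&=0,\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+a\nabla_x\vr^m&=\mathcal A[\vr,\vu]-\vr\,\nabla K*\vr-\vr\,g(|\vu|)\vu
\end{split}
\end{equation}
in $(0,\infty)\times\R^d$. Here $d\in\{2,3\}$, $a>0$, $m>1$, $K$ is the interaction potential, and
\begin{equation}\label{align}
\mathcal A[\vr,\vu](x)=-\vr(x)\int_{\R^d}\psi(x-y)\,G\big(\vu(x)-\vu(y)\big)\vr(y)\dd y,\qquad G(\vw)=|\vw|^{q-2}\vw .
\end{equation}
The case $q=2$ is the law of Cucker and Smale \cite{CS}, and $q>2$ is the superlinear law of \cite{Ta}. The function $g$ describes friction and self-propulsion. Typical choices are $g=0$, linear damping $g=1$, and the Rayleigh law $g(s)=s^2-1$ of \cite{DCBC}. We are interested in strongly singular communication kernels, such as $\psi(x)=|x|^{-d-\alpha}$.

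In double integrals we write $\psi=\psi(x-y)$, $\vr\vr'=\vr(x)\vr(y)$ and $[\vu]=\vu(x)-\vu(y)$. The energy and the dissipation due to alignment are
\[
E=\int_{\R^d}\Big(\frac12\vr|\vu|^2+\frac{a}{m-1}\vr^m+\frac12\vr\,K*\vr\Big)\dd x,\qquad
D=\frac12\iint\psi\,\vr\vr'\,|[\vu]|^q\dd x\dd y,
\]
and formally $E'=-D-\int\vr g(|\vu|)|\vu|^2\dd x$. For $g=0$, a flock is a travelling wave $\vr_s(x-t\vu_\infty)$ with constant velocity $\vu_\infty$, whose profile satisfies
\begin{equation}\label{balance}
a\nabla\vr_s^m+\vr_s\nabla K*\vr_s=0 .
\end{equation}

The large-data theory of \eqref{main} in several dimensions has relied on adding a Newtonian viscosity. Carrillo, Wr\'oblewska-Kami\'nska and Zatorska \cite{CWZ} used the theory of Lions and Feireisl \cite{Li,FNP} to construct weak solutions of the viscous system for $d=3$, $m>3/2$ and bounded $\psi$, in a bounded domain or with an external confining potential. They also outlined how flocks should emerge without confinement, assuming that global solutions exist, conserve momentum, and that $\inf\psi>0$. A related model with degenerate viscosity is studied in \cite{CCTZ}. A constant viscosity is, however, foreign to the underlying particle models, and it transmits stress through empty space. The question is whether alignment can take its place.

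Without viscosity, the following is known. For smooth kernels, convex integration produces weak solutions from smooth data, but the energy inequality is obtained only for special data \cite{CFGS}. For strongly singular kernels there is a global regularity theory in one dimension \cite{DKRT,ST,CDS}. In several dimensions and with pressure, global solutions are known near constant states \cite{CTT,BMTX}. Without pressure, Fabisiak and Peszek \cite{FP} constructed solutions with measure-valued density. Flocking estimates with pressure, for linear and superlinear laws, were proved by Tadmor \cite{Ta} for solutions that are assumed to exist. We know of no existence theorem for \eqref{main}, with singular kernel and pressure, that allows general large data in dimension $d\ge2$.

We prove such a theorem. It gives weak solutions in the usual sense when $q>2$ or $g$ is unbounded. When $q=2$ and $g$ is bounded, we identify the pressure and all the forces, but we do not exclude a defect of the convective term inside the vacuum.

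A non-integrable kernel suppresses oscillations of the velocity wherever there is mass. This observation is due to \cite{FP}. The difficulty lies in the pressure. The dissipation does not control $\Div\vu$, so the continuity equation cannot be renormalized. Hence neither the usual pressure estimate nor the effective viscous flux argument is available. The latter is used also in recent work on the viscous equations below $m=3/2$ \cite{HPZ}.

We start instead from Serre's compensated integrability \cite{Se}, in which the mass-momentum tensor is tested against the Hessian of an optimal transport potential, and from the related upper semicontinuity theorem of De Rosa, Serre and Tione \cite{DST}. These results require the forces to be measures, whereas $\mathcal A$ is only the divergence of an integrable tensor. We therefore replace the potential by its least majorant with a prescribed bound on the spatial Hessian. This function is an admissible test function for $\mathcal A$. At points where it differs from the potential the bound is attained, and there the pressure term is large for that reason.

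Section~\ref{S:results} contains the hypotheses and the main results. Section~\ref{S:exist} proves the compactness and existence theorems, and Section~\ref{S:long} treats the long-time behavior. In Section~\ref{S:ext} we apply the method to fractional viscosity.

\section{Main results: global existence and long-time asymptotics}\label{S:results}

Fix $q\ge2$, let $q'=q/(q-1)$, and write $B_\ell=\{|x|<\ell\}$. We use three hypotheses.

\smallskip\noindent{\bf (HA)} The kernel $\psi$ is positive, radial, nonincreasing in $|x|$ and continuous away from the origin, and
\[
\int_{B_1}\psi\dd x=\infty,\qquad |x|^q\psi\in L^r(B_1),\quad r=\max\Big\{1,\frac{m}{2(m-1)}\Big\}.
\]

\noindent{\bf (HI)} The potential $K\in C^1(\R^d)$ is even and nonnegative, and $|\nabla K|\le C(1+K)^\theta$ for some $\theta\in(0,1)$.

\smallskip\noindent{\bf (HF)} The function $g:[0,\infty)\to\R$ is locally Lipschitz, nondecreasing, and nonnegative for large arguments.

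\begin{Remark}\
\begin{itemize}
\item[i)] The kernel $|x|^{-d-\alpha}$ satisfies {\bf (HA)} if $0\le\alpha<q-d(2/m-1)_+$. For $m\ge2$ this is the whole range $0\le\alpha<q$. The kernel may tend to a positive constant at infinity, or decay arbitrarily fast.
\item[ii)] By Young's convolution inequality, for $f_1,f_2\ge0$ and $\ell\le1$,
\begin{equation}\label{young}
\iint_{|x-y|<\ell}|x-y|^q\psi\,f_1(x)f_2(y)\dd x\dd y\le\gamma(\ell)\|f_1\|_{L^{\min\{m,2\}}}\|f_2\|_{L^{\min\{m,2\}}},
\end{equation}
where $\gamma(\ell)=\||x|^q\psi\|_{L^r(B_\ell)}\to0$ as $\ell\to0$.
\item[iii)] Hypothesis {\bf (HI)} allows $K=0$, $K=1-e^{-|x|^2}$, $K=\log(1+|x|^2)$, and $K=|x|^k$ with $k>1$.
\end{itemize}
\end{Remark}

The initial density $\vr_0\ge0$ and momentum $\vm_0$ are only required to satisfy
\begin{equation}\label{data}
0<M=\int_{\R^d}\vr_0\dd x<\infty,\qquad \vm_0=0\ \text{ on }\{\vr_0=0\},\qquad E_0<\infty,
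\end{equation}
where $E_0$ is their energy.

\begin{Definition}\label{defsol}
A triple $(\vr,\vu,\RR)$ is a \emph{generalized solution} of \eqref{main} if the following holds for every $T>0$.
\begin{itemize}
\item[i)] We have $0\le\vr\in C_{weak}([0,T];L^m)\cap L^\infty(0,T;L^1)$ and $\vr\vu\in C_{weak}([0,T];L^{2m/(m+1)})$, with initial values $\vr_0$, $\vm_0$. The energy is bounded on $(0,T)$, and $D$ and $\int\vr|g(|\vu|)||\vu|^2\dd x$ are integrable there. The measure $\RR$ has values in the symmetric nonnegative $d\times d$ matrices and is finite on $(0,T)\times\R^d$.
\item[ii)] The continuity equation holds in distributions, and for all $\vp\in C_c^\infty((0,T)\times\R^d;\R^d)$,
\begin{multline}\label{weak}
\int_0^T\!\!\int\big(\vr\vu\cdot\partial_t\vp+\vr\vu\otimes\vu:\nabla_x\vp+a\vr^m\Div\vp\big)\dd x\dd t+\int\nabla_x\vp:{\rm d}\RR\\
=\frac12\int_0^T\!\!\iint\psi\vr\vr'G([\vu])\cdot[\vp]\dd x\dd y\dd t+\int_0^T\!\!\int\vr\big(\nabla K*\vr+g(|\vu|)\vu\big)\cdot\vp\dd x\dd t .
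\end{multline}
\item[iii)] For a.e.\ $t\in(0,T)$,
\begin{equation}\label{energy}
E(t)+\int_0^t\Big(D+\int\vr g(|\vu|)|\vu|^2\dd x\Big)\dd s+\frac12\int_{(0,t)\times\R^d}\psi*\vr\dd\tr\RR\le E_0 .
\end{equation}
\end{itemize}
If $\RR=0$, we call $(\vr,\vu)$ a \emph{finite energy weak solution}.
\end{Definition}

The alignment integral in \eqref{weak} converges absolutely, by H\"older's inequality and \eqref{young}. The function $\psi*\vr$ is lower semicontinuous with values in $(0,\infty]$, and
\begin{equation}\label{infinite}
\psi*\vr=\infty\qquad\text{a.e.\ on }\{\vr>0\}.
\end{equation}
Indeed, the sets $\{\psi>s\}$ are balls that shrink to the origin as $s\to\infty$. If $x$ is a Lebesgue point of $\vr(t,\cdot)$ with $\vr(t,x)>0$, then for $s_0$ large
$\psi*\vr(t,x)\ge\frac12\vr(t,x)\int_{s_0}^\infty|\{\psi>s\}|\dd s=\infty$.

\begin{Theorem}\label{T:exist}
Let $d\in\{2,3\}$, $m>1$ and $q\ge2$, and assume {\bf (HA)}, {\bf (HI)}, {\bf (HF)} and \eqref{data}.
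\begin{itemize}
\item[i)] If $q>2$, or if $g$ is unbounded, then \eqref{main} has a global finite energy weak solution.
\item[ii)] If $q=2$ and $g$ is bounded, then \eqref{main} has a global generalized solution.
\end{itemize}
\end{Theorem}

\begin{Remark}
Part i) covers superlinear alignment with $K=g=0$, and linear alignment with Rayleigh self-propulsion. It also covers linear alignment with a friction that vanishes below an arbitrarily large speed. Superlinear friction plays a similar role for degenerate viscosities in \cite{BD}. In part ii), \eqref{energy} shows that $\RR$ is carried by $\{\psi*\vr<\infty\}$. For $\psi=|x|^{-d-\alpha}$, the mean density in a ball of radius $\ell$ around any such point is $o(\ell^\alpha)$. We do not know whether one can take $\RR=0$ in this case.
\end{Remark}

The proof rests on the following theorem, which holds in every dimension and does not refer to alignment. We write $z=(t,x)$.

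\begin{Theorem}\label{T:compact}
Let $Q\subset\R^{1+d}$ be bounded and open, $m>1$, $\beta>1$ and $0\le\delta_n\to0$. Let $\vr_n\ge0$ and $p_n=a\vr_n^m+\delta_n\vr_n^\beta$. Suppose that $p_n$ and $\vr_n|\vu_n|^2$ are bounded in $L^1(Q)$, and that
\[
\partial_t\vr_n+\Div(\vr_n\vu_n)=0,\qquad \partial_t(\vr_n\vu_n)+\Div(\vr_n\vu_n\otimes\vu_n)+\nabla_xp_n=\mathbf b_n\quad\text{in }\mathcal D'(Q).
\]
Assume that for every $\ep>0$ there are finite measures $F_n$, $S_n$ with
\begin{equation}\label{split}
\mathbf b_n=F_n+\Div S_n,\qquad \sup_n|F_n|(Q)<\infty,\qquad \limsup_{n\to\infty}|S_n|(Q)\le\ep .
\end{equation}
Assume finally that, in distributions,
\[
\vr_n\weak\vr,\qquad \vr_n\vu_n\weak\vr\vu,\qquad \vr_n\vu_n\otimes\vu_n\weak\vr\vu\otimes\vu+\RR,
\]
where the measures $\RR$ and $\vr\dd z$ are mutually singular. Then
\[
\vr_n\to\vr\ \text{ in }L^m_{loc}(Q),\qquad p_n\to a\vr^m\ \text{ in }L^1_{loc}(Q).
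\]
\end{Theorem}

A vanishing Newtonian viscous stress with bounded dissipation satisfies \eqref{split}. Thus, in the inviscid limit of the isentropic Navier--Stokes equations, convergence of the kinetic energy alone implies that the limit solves the Euler equations.

We turn to the long-time behavior.

\begin{Theorem}\label{T:long}
Assume {\bf (HA)}, {\bf (HI)} and \eqref{data}. Let $g\equiv\kappa\ge0$, and suppose that $K(x)\to\infty$ as $|x|\to\infty$. Put $\vu_\infty=M^{-1}\int\vm_0\dd x$ if $\kappa=0$, and $\vu_\infty=0$ if $\kappa>0$. Then every generalized solution has the following properties.
\begin{itemize}
\item[i)] $\displaystyle\lim_{t\to\infty}\int_t^{t+1}\!\!\int_{\R^d}\vr|\vu-\vu_\infty|\dd x\dd s=0$.
\item[ii)] There are points $X(t)\in\R^d$ such that every sequence $t_n\to\infty$ has a subsequence along which
\[
\vr(t_n+t,X(t_n)+x)\to\vr_s(x-t\vu_\infty)
\]
strongly in $L^1((0,1)\times\R^d)$ and in $C_{weak}([0,1];L^m)$. The profile $\vr_s$ has mass $M$ and solves \eqref{balance}.
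\item[iii)] If $K(x)/|x|\to\infty$, then $X(t)$ can be taken to be the center of mass, and $\vr_s$ has zero center of mass. For $\kappa=0$ one then has $X(t)=X(0)+t\vu_\infty$.
\end{itemize}
\end{Theorem}

\begin{Remark}
No rate is imposed on the decay of $\psi$. Whenever \eqref{balance} has a unique centered solution of mass $M$, part iii) gives convergence of the whole trajectory to one flock. See \cite{DYY} for uniqueness of profiles. The growth of $K$ prevents loss of mass at infinity. We do not address this issue for bounded potentials.
\end{Remark}

\section{Proof of global existence}\label{S:exist}

We approximate \eqref{main} by viscous systems of the type considered in \cite{CWZ}. We then prove Theorem~\ref{T:compact} and use it to remove all the regularizations in a single limit.

\subsection{Approximation}

Let $\beta=m+6$ and
\[
\psi_n=\min\{\psi,n\},\qquad G_n(\vw)=\min\{|\vw|,n\}^{q-2}\vw,\qquad g_n(s)=g(\min\{s,n\}).
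\]
The maps $G_n$ and $\vw\mapsto g_n(|\vw|)\vw$ are globally Lipschitz. For $0<\lambda\le n$ and $n$ large,
\begin{equation}\label{elementary}
|G_n(\vw)|^{q'}\le G_n(\vw)\cdot\vw,\qquad G_n(\vw)\cdot\vw\ge\lambda^{q-2}(|\vw|^2-\lambda^2),\qquad g_n(s)s^2\ge-c_g,
\end{equation}
with $c_g$ independent of $n$.

By truncating, mollifying and adding small constants, we choose smooth data $\vr_{0,n}>0$, $\vm_{0,n}$ on $\overline{B_n}$, with $\vr_{0,n}$ constant and $\vm_{0,n}=0$ near $\partial B_n$, such that after extension by zero
\[
\vr_{0,n}\to\vr_0\ \text{in }L^1\cap L^m,\qquad \frac{\vm_{0,n}}{\sqrt{\vr_{0,n}}}\to\frac{\vm_0}{\sqrt{\vr_0}}\ \text{in }L^2,\qquad \int\vr_{0,n}K*\vr_{0,n}\to\int\vr_0K*\vr_0 .
\]
We then choose $0<\delta_n\to0$ with $\delta_n\int\vr_{0,n}^\beta\to0$. In $(0,n)\times B_n$ we consider the continuity equation together with
\begin{equation}\label{approx}
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla_x(a\vr^m+\delta_n\vr^\beta)=\tfrac1n(\Delta_x\vu+\nabla_x\Div\vu)+\vr\,\mathbf f_n[\vr,\vu]
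\end{equation}
and the condition $\vu=0$ on $\partial B_n$, where
\[
\mathbf f_n[\vr,\vu]=-\int\psi_nG_n([\vu])\vr(y)\dd y-\nabla K*\vr-g_n(|\vu|)\vu .
\]
For a solution $(\vr_n,\vu_n)$, let $E_n$ be its energy with the term $\frac{\delta_n}{\beta-1}\int\vr_n^\beta$ added, and let
\[
\fd_n(t,x)=\int\psi_n\vr_n\vr_n'\,G_n([\vu_n])\cdot[\vu_n]\dd y .
\]

\begin{Proposition}\label{P:approx}
The approximate problem has a weak solution with $\vu_n\in L^2(0,n;W^{1,2}_0(B_n))$ and with $\vr_n$, $\vr_n\vu_n$ weakly continuous in time. Extended by zero, it solves the continuity equation in $(0,n)\times\R^d$, and for a.e.\ $t$,
\begin{equation}\label{energyn}
E_n(t)+\int_0^t\!\!\int\Big(\frac1n|\nabla_x\vu_n|^2+\frac12\fd_n+\vr_ng_n(|\vu_n|)|\vu_n|^2\Big)\dd x\dd s\le E_n(0).
\end{equation}
\end{Proposition}

\begin{proof}
Without $\mathbf f_n$, this is the existence theorem for the Navier--Stokes system with artificial pressure. It is proved by a Galerkin approximation followed by the removal of an artificial diffusion in the continuity equation; see \cite[Sections 2--3]{FNP} and \cite[Chapter 7]{Fe}. In these two steps all the integrability is supplied by $\delta_n\vr^\beta$, so $m>1$ suffices. Nonlocal forces, linear damping and bounded linear alignment were added to the scheme in \cite[Sections 3.1 and 5]{CWZ}. We check that our force is of the same lower order.

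For fixed $n$, $\mathbf f_n$ is Lipschitz in $\vu$ and affine in $\vr$, and $|\mathbf f_n|\le C(1+|\vu|+\|\vr\vu\|_{L^1})$. Hence the Galerkin fixed point argument is unchanged. The work of the force is at most $C(1+\int\vr|\vu|^2)$, so the energy estimate follows from Gronwall's lemma. Consequently $\vr\mathbf f_n$ is bounded in $L^\infty(0,n;L^{2\beta/(\beta+1)})$. This is enough for the pressure estimate and the effective flux identity, where the force is paired with bounded and uniformly convergent test fields, respectively.

It remains to identify the force in each of the two limits. Denote the corresponding sequence by $(\vr^k,\vu^k)$. The scheme gives $\vr^k\to\vr$ in $C_{weak}([0,n];L^\beta)$, and the weak limits of $\vr^k\vu^k$ and $\vr^k|\vu^k|^2$ are $\vr\vu$ and $\vr|\vu|^2$. Expanding the square, we obtain $\int_0^n\!\int\vr^k|\vu^k-\vu|^2\to0$. By the Lipschitz property we may therefore replace $\vu^k$ by $\vu$ in the force and in its work. The resulting expressions are integrals of fixed functions against $\vr^k(t,x)$ and $\vr^k(t,x)\vr^k(t,y)$. These converge weakly in $L^\beta$ for every $t$, so the force and its work converge. Finally, the continuity equation turns the work of $\nabla K*\vr$ into the change of the interaction energy, and symmetrization turns the work of the alignment into $-\frac12\int\fd_n$.
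\end{proof}

\subsection{Strong convergence of the density}

In this subsection $N=d+1$, and $\omega$ is the volume of the unit ball of $\R^N$. The symbol $\nabla$ denotes the gradient in $z=(t,x)$. For a convex function $\phi$, the pointwise Hessian $\nabla^2\phi$ exists a.e.\ by Alexandrov's theorem, and $\Delta_x\phi$ denotes the trace of its spatial block.

\subsubsection{The test functions}

\begin{Lemma}\label{L:test}
Let $\Lambda>0$, and let $f\ge0$ be a compactly supported function on $\R^N$ with $\int f=\omega$. There is a convex $1$-Lipschitz function $\phi$ on $\R^N$ such that $x\mapsto\phi(t,x)-\frac\Lambda2|x|^2$ is concave for every $t$ and, at almost every point,
\begin{equation}\label{alternative}
\det\nabla^2\phi\ge f\qquad\text{or}\qquad\Delta_x\phi\ge\Lambda .
\end{equation}
\end{Lemma}

\begin{proof}
By Brenier's theorem \cite{Br}, there is a convex $1$-Lipschitz function $\phi_0$ on $\R^N$ whose gradient transports $f\dd z$ to the Lebesgue measure on the unit ball. By McCann's Jacobian equation \cite{Mc}, $\det\nabla^2\phi_0=f$ a.e.\ on $\{f>0\}$. Define
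\[
\phi(t,x)=\sup\sum_i\theta_i\Big(\phi_0(t,x+y_i)-\frac\Lambda2|y_i|^2\Big),
\]
where the supremum runs over finite families with $\theta_i\ge0$, $\sum\theta_i=1$ and $\sum\theta_iy_i=0$. This is the upper compensated convex transform of \cite{Zh}, taken in $x$ only. We have $\phi_0\le\phi\le\phi_0+1/(2\Lambda)$. As a supremum of convex $1$-Lipschitz functions of $(t,x)$, $\phi$ is convex and $1$-Lipschitz. Since $\sum\theta_i|x+y_i|^2=|x|^2+\sum\theta_i|y_i|^2$, for fixed $t$ the function $c=\phi(t,\cdot)-\frac\Lambda2|\cdot|^2$ is the least concave majorant of $c_0=\phi_0(t,\cdot)-\frac\Lambda2|\cdot|^2$.

Let $(t,x_0)$ be a point where $\phi$ and $\phi_0$ have second order expansions and $\det\nabla^2\phi_0\ge f$. If $\phi=\phi_0$ there, then $\phi-\phi_0$ has a minimum. Thus $\nabla^2\phi\ge\nabla^2\phi_0\ge0$, and the first inequality in \eqref{alternative} holds.

Suppose instead that $\phi>\phi_0$ and $\Delta_x\phi<\Lambda$ at this point. Since $\nabla_x^2\phi\ge0$, the Hessian of $c$ at $x_0$ is negative definite. Let $l$ be the affine function tangent to $c$ at $x_0$. The function $l-c$ is convex and grows quadratically near its zero $x_0$, so the sets $\{l-c<\eta\}$ shrink to $x_0$ as $\eta\to0$. For small $\eta$ we have $l-\eta\ge c-\eta>c_0$ on this set. Then $\min\{c,l-\eta\}$ is a concave majorant of $c_0$ that is smaller than $c$ at $x_0$, a contradiction.
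\end{proof}

\subsubsection{A truncated Serre inequality}
Let $\vr,p\ge0$ with $\vr$, $p$, $\vr|\vu|^2\in L^1(Q)$. Suppose that in $\mathcal D'(Q)$
\[
\partial_t\vr+\Div(\vr\vu)=0,\qquad\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla_xp=F+\Div S,
\]
with finite measures $F$ and $S$. The mass-momentum tensor
\[
\TT=\vr\,(1,\vu)\otimes(1,\vu)+p\operatorname{diag}(0,I_d)
\]
is nonnegative, and $\det\TT=\vr p^d$.

\begin{Lemma}\label{L:serre}
Let $k>0$ and $\chi\in C_c^\infty(Q;[0,1])$. Let $A\subset\{\chi=1\}$ be measurable, with $P=\int_Ap\dd z>0$. Let $\phi$ be given by Lemma~{\rm\ref{L:test}} for $f=\omega p\mathbf 1_A/P$ and $\Lambda=N(\omega k/P)^{1/N}$. Then
\begin{multline}\label{serre}
N\Big(\frac\omega P\Big)^{1/N}\Big(\int_Ap\min\{\vr,k\}^{1/N}\dd z-\sqrt d\,k^{1/N}\!\int\chi\dd|S|\Big)\\
\le-\int\TT\nabla\chi\cdot\nabla\phi\dd z+\int\chi\dd|F|+\int|\nabla\chi|\dd|S| .
\end{multline}
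\end{Lemma}

\begin{proof}
Let $\phi_\eta$ be a mollification of $\phi$. It is convex, $|\nabla\phi_\eta|\le1$, and $|\nabla_x^2\phi_\eta|\le\sqrt d\,\Lambda$. Test the continuity equation with $\chi\partial_t\phi_\eta$ and the momentum equation with $\chi\nabla_x\phi_\eta$. Adding the results gives
\[
\int\chi\,\TT:\nabla^2\phi_\eta\dd z\le-\int\TT\nabla\chi\cdot\nabla\phi_\eta\dd z+\int\chi\dd|F|+\int\big(\sqrt d\,\Lambda\chi+|\nabla\chi|\big)\dd|S| .
\]
As $\eta\to0$, $\nabla\phi_\eta\to\nabla\phi$ and $\nabla^2\phi_\eta\to\nabla^2\phi$ almost everywhere. The integrand on the left is nonnegative. By Fatou's lemma and dominated convergence, the inequality holds for $\phi$.

At a point of $A$ where $\det\nabla^2\phi\ge f$, the arithmetic-geometric mean inequality gives
\[
\TT:\nabla^2\phi\ge N(\vr p^df)^{1/N}=N(\omega\vr/P)^{1/N}p .
\]
At a point where $\Delta_x\phi\ge\Lambda$, we have $\TT:\nabla^2\phi\ge p\Delta_x\phi\ge N(\omega k/P)^{1/N}p$. This proves \eqref{serre}.
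\end{proof}

\subsubsection{Proof of Theorem~{\rm\ref{T:compact}}}
It suffices to prove the conclusion along a subsequence of any given subsequence. Let $\TT_n$ be the tensor associated with $(\vr_n,\vu_n,p_n)$. It is bounded in $L^1(Q)$.

\smallskip\noindent\emph{Step 1: the pressure does not concentrate.}
Let $Q'\subset Q$ be compact, take $\chi=1$ on $Q'$, and fix $\ep$ in \eqref{split}. Apply \eqref{serre} with $A=Q'\cap\{\vr_n>k\}$. Its right-hand side is at most a constant $C_\ep$, and $P$ is bounded. Hence
\[
\int_{Q'\cap\{\vr_n>k\}}p_n\dd z\le\sqrt d\,|S_n|(Q)+C_\ep k^{-1/N}.
\]
Letting $n\to\infty$, then $k\to\infty$, and then $\ep\to0$, we find that
\[
\lim_{k\to\infty}\limsup_{n\to\infty}\int_{Q'\cap\{\vr_n>k\}}p_n\dd z=0 .
\]
Thus $p_n$ is locally equi-integrable and $\delta_n\vr_n^\beta\to0$ in $L^1_{loc}(Q)$.

\smallskip\noindent\emph{Step 2: choice of a point.}
Pass to a subsequence along which $\vr_n$ generates a Young measure $\nu_z$. By Step 1, $p_n$ and $p_n\min\{\vr_n,k\}^{1/N}$ converge weakly in $L^1_{loc}$ to
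\[
\bar p=a\langle\nu,s^m\rangle\qquad\text{and}\qquad w_k=a\big\langle\nu,s^m\min\{s,k\}^{1/N}\big\rangle .
\]
The tensors $\TT_n$ converge as measures to $\overline\TT+\operatorname{diag}(0,\RR)$, where $\overline\TT$ is the tensor associated with $(\vr,\vu,\bar p)$. Let $F_n^j$, $S_n^j$ be given by \eqref{split} with $\ep=2^{-j}$. By a diagonal argument we may assume that $|F_n^j|\weak\mu_j$ and $|S_n^j|\weak\sigma_j$ as measures, for every $j$. Since $\sigma_j(Q)\le2^{-j}$, the densities $\sigma_j'$ of their absolutely continuous parts tend to zero almost everywhere.

Almost every point $z_0$ with $\vr(z_0)>0$ has the following properties. It is a Lebesgue point of $\overline\TT$, $\bar p$ and all $w_k$, $k\in\mathbb N$. The measures $\mu_j$ and $\sigma_j$ have finite derivatives at $z_0$ with respect to the Lebesgue measure, and $\sigma_j'(z_0)\to0$. The derivative of $|\RR|$ at $z_0$ is zero, because $\RR$ is singular with respect to $\vr\dd z$.

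Fix such a point. The matrix $\MM=\overline\TT(z_0)$ is positive definite, since $\bar p\ge a\vr^m$. Let $\EE=\{z:|\MM^{-1}z|<1\}$, so that $|\EE|=\omega\vr(z_0)\bar p(z_0)^d$. Given $\eta>0$, let $\zeta$ be smooth and nonincreasing, with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[1+\eta,\infty)$. The function $\chi(z)=\zeta(|\MM^{-1}z|)$ satisfies $|\MM\nabla\chi|=|\zeta'(|\MM^{-1}z|)|$, and so
\begin{equation}\label{perimeter}
\int|\MM\nabla\chi|\dd z=N|\EE|\int_0^\infty|\zeta'(s)|s^d\dd s\le N(1+\eta)^d|\EE| .
\end{equation}

\smallskip\noindent\emph{Step 3: the density does not oscillate.}
Fix $j$, $k$ and a small $h>0$. Apply Lemma~\ref{L:serre} to $\TT_n$, with the set $A_h=z_0+h\EE$ and the cutoff $\chi_h(z)=\chi((z-z_0)/h)$. The numbers $\int_{A_h}p_n$ converge to $P_h=\int_{A_h}\bar p>0$, so the corresponding numbers $\Lambda$ are bounded in $n$.

After adding constants and extracting a subsequence, the test functions $\phi_n$ converge locally uniformly to a convex $1$-Lipschitz function $\phi$. By convexity, $\nabla\phi_n\to\nabla\phi$ almost everywhere. Because the spatial Hessians are uniformly bounded, difference quotients approximate $\nabla_x\phi_n$ uniformly in $z$ and $n$. Therefore $\nabla_x\phi_n$ is continuous and converges to $\nabla_x\phi$ locally uniformly.

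In $\TT_n\nabla\chi_h\cdot\nabla\phi_n$, the derivative $\partial_t\phi_n$ multiplies only $\vr_n$ and $\vr_n\vu_n$. These are bounded in $L^m$ and $L^{2m/(m+1)}$, respectively. We can thus pass to the limit in every term of \eqref{serre}. Using $|\nabla\phi|\le1$, we obtain
\begin{multline*}
N\Big(\frac\omega{P_h}\Big)^{1/N}\Big(\int_{A_h}w_k\dd z-\sqrt d\,k^{1/N}\!\int\chi_h\dd\sigma_j\Big)\\
\le\int|\overline\TT\nabla\chi_h|\dd z+\int\chi_h\dd\mu_j+\int|\nabla\chi_h|\dd(\sigma_j+|\RR|).
\end{multline*}
Divide by $h^d$ and let $h\to0$. We have $h^{-N}P_h\to\omega\vr(z_0)\bar p(z_0)^N$, and the terms containing $\mu_j$ and $\RR$ vanish. By \eqref{perimeter},
\[
\frac{N|\EE|\,w_k(z_0)}{\vr(z_0)^{1/N}\bar p(z_0)}\le N(1+\eta)^d|\EE|+C\sigma_j'(z_0),
\]
with $C$ independent of $j$. Let $j\to\infty$, then $\eta\to0$, and then $k\to\infty$. Together with Jensen's inequality, this gives
\[
\langle\nu_{z_0},s^m\rangle^{1+\frac1{mN}}\le\big\langle\nu_{z_0},s^{m+\frac1N}\big\rangle\le\langle\nu_{z_0},s\rangle^{\frac1N}\langle\nu_{z_0},s^m\rangle .
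\]
Hence $\langle\nu_{z_0},s^m\rangle\le\langle\nu_{z_0},s\rangle^m$, and $\nu_{z_0}$ is a Dirac mass by strict convexity. On $\{\vr=0\}$ the Young measure is the Dirac mass at zero, since $\vr_n\ge0$. Thus $\vr_n\to\vr$ in measure. Step 1 and Vitali's theorem complete the proof. \qed

\subsection{Weak sequential stability}

The next result will be used both for existence and for the long-time limit. We consider a sequence $(\vr_n,\vu_n)$ on $[0,T]$, with $\vr_n$ and $\vm_n=\vr_n\vu_n$ weakly continuous in time. It solves the continuity equation in $(0,T)\times\R^d$, and
\begin{equation}\label{sequence}
\partial_t\vm_n+\Div(\vm_n\otimes\vu_n)+\nabla_xp_n=\vr_n\mathbf f_n[\vr_n,\vu_n]+\Div Z_n\quad\text{in }\mathcal D'((0,T)\times B_n),
\end{equation}
where $p_n=a\vr_n^m+\delta_n\vr_n^\beta$. We also allow the untruncated choice $(\psi_n,G_n,g_n,\delta_n)=(\psi,G,g,0)$, with the alignment understood as in \eqref{weak}. The inequalities \eqref{elementary} hold in this case too.

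\begin{Proposition}\label{P:stab}
Suppose that the densities $\vr_n(0)$ are tight and that their masses tend to $M>0$. Suppose that the measures $Z_n$ satisfy $|Z_n|((0,T)\times B)\to0$ for every ball $B$, and that
\begin{equation}\label{bounds}
\sup_{[0,T]}E_n+\int_0^T\!\!\int\big(\fd_n+\vr_n|g_n(|\vu_n|)||\vu_n|^2\big)\dd x\dd t\le C .
\end{equation}
Then there is a triple $(\vr,\vu,\RR)$, with the regularity in Definition~{\rm\ref{defsol}\,i)}, such that along a subsequence:
\begin{itemize}
\item[a)] $\vr_n\to\vr$ in $C_{weak}([0,T];L^m)$ and $\vm_n\to\vr\vu$ in $C_{weak}([0,T];L^{2m/(m+1)})$. Both converge strongly in $L^1((0,T)\times\R^d)$ and almost everywhere, and $\vu_n\to\vu$ a.e.\ on $\{\vr>0\}$.
\item[b)] The continuity equation and \eqref{weak} hold.
\item[c)] For every $t\le T$,
\[
2\int_0^tD\dd s+\int_{(0,t)\times\R^d}\psi*\vr\dd\tr\RR\le\liminf_{n\to\infty}\int_0^t\!\!\int\fd_n\dd x\dd s .
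\]
\item[d)] If $q>2$ or $g$ is unbounded, then $\RR=0$.
\end{itemize}
\end{Proposition}

\begin{proof}
\emph{Step 1: bounds on the forces and weak limits.}
The momenta are bounded in $L^\infty(0,T;L^1\cap L^{2m/(m+1)})$. Testing the continuity equation with cutoffs shows that mass is conserved and that
\begin{equation}\label{tight}
\int_{|x|>2L}\vr_n(t)\dd x\le\int_{|x|>L}\vr_n(0)\dd x+\frac{CT}{L}.
\end{equation}
Thus $\vr_n(t)$ is tight, uniformly in $n$ and $t$. By the Cauchy--Schwarz inequality, so is $|\vm_n(t)|$.

Let $J_n(t,x,y)=\psi_n\vr_n\vr_n'G_n([\vu_n])$ and $0<\ell\le1$. For $|x-y|<\ell$, write $[\vp]$ as the integral of $\nabla_x\vp$ along the segment from $y$ to $x$. This expresses the alignment force as $F_n^\ell+\Div S_n^\ell$, where
\[
F_n^\ell=-\int_{|x-y|\ge\ell}J_n\dd y,\qquad
S_n^\ell=\frac12\int_0^1\!\!\int_{|\xi|<\ell}J_n\big(t,x+(1-\tau)\xi,x-\tau\xi\big)\otimes\xi\dd\xi\dd\tau .
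\]
By H\"older's inequality, \eqref{young}, \eqref{elementary} and \eqref{bounds},
\begin{equation}\label{alignsplit}
\|F_n^\ell\|_{L^{q'}(0,T;L^1)}\le C\sup_{|x|\ge\ell}\psi^{1/q},\qquad\|S_n^\ell\|_{L^{q'}(0,T;L^1)}\le C\gamma(\ell)^{1/q}.
\end{equation}
By {\bf (HI)},
\begin{equation}\label{Kbound}
\sup_{[0,T]}\iint|\nabla K(x-y)|^{1/\theta}\vr_n\vr_n'\dd x\dd y\le C .
\end{equation}
For every $V>0$, the friction satisfies
\begin{equation}\label{gbound}
\vr_n|g_n(|\vu_n|)\vu_n|\le C_V\vr_n\ \text{ on }\{|\vu_n|\le V\},\qquad\int_{\{|\vu_n|>V\}}\vr_n|g_n(|\vu_n|)\vu_n|\dd z\le\frac CV .
\end{equation}

These bounds and the equations show that the integrals of $\vr_n(t)$ and $\vm_n(t)$ against a fixed test function are equicontinuous in $t$. The Arzel\`a--Ascoli theorem gives limits $\vr$ and $\vm$ in the $C_{weak}$ spaces of a). By tightness, the convergence also holds against bounded continuous functions, and $\int\vr(t)\dd x=M$.

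The function $(\vr,\vm)\mapsto(\vm\cdot\xi)^2/\vr$ is convex and lower semicontinuous for every $\xi\in\R^d$. Hence $\vm=\vr\vu$ with $\vr|\vu|^2\in L^\infty(0,T;L^1)$, and along a subsequence
\[
\vr_n\vu_n\otimes\vu_n\weak\vr\vu\otimes\vu+\RR,\quad\RR\ge0,\qquad\fd_n\weak\fd,
\]
as finite measures on $(0,T)\times\R^d$.

\smallskip\noindent\emph{Step 2: the Reynolds stress is carried by the vacuum.}
Fix $k$ and $\lambda>0$, and put $\Psi=\min\{\psi,k\}$. This function is positive, bounded and uniformly continuous. Therefore $\Psi*\vr_n$ and $\bar\vu_n=(\Psi*\vm_n)/(\Psi*\vr_n)$ converge locally uniformly on $[0,T]\times\R^d$, to $\Psi*\vr>0$ and to a continuous field $\bar\vu$. For $n\ge\max\{k,\lambda\}$, \eqref{elementary} and Jensen's inequality in $y$ give
\[
\fd_n\ge\lambda^{q-2}(\Psi*\vr_n)\,\vr_n\big(|\vu_n-\bar\vu_n|^2-\lambda^2\big).
\]
Since $\vr_n|\vu_n-\bar\vu_n|^2\weak\vr|\vu-\bar\vu|^2+\tr\RR$, we obtain the inequality between measures
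\begin{equation}\label{defect}
\fd\ge\lambda^{q-2}\big(\min\{\psi,k\}*\vr\big)\big(\tr\RR-\lambda^2\vr\dd z\big).
\end{equation}
Take absolutely continuous parts and let $k\to\infty$. By \eqref{infinite}, the density of $\tr\RR$ is at most $\lambda^2\vr$ a.e.\ on $\{\vr>0\}$. Since $\lambda$ is arbitrary, $\RR$ and $\vr\dd z$ are mutually singular.

Now restrict \eqref{defect} to a Borel set that carries $\RR$ and is null for $\vr\dd z$. Letting $k\to\infty$, we get
\begin{equation}\label{defect2}
\fd\ge\lambda^{q-2}(\psi*\vr)\tr\RR\qquad\text{for all }\lambda>0 .
\end{equation}
If $q>2$, we let $\lambda\to\infty$ and conclude that $\RR=0$, because $\psi*\vr>0$ everywhere.

\smallskip\noindent\emph{Step 3: strong convergence.}
By \eqref{alignsplit}--\eqref{gbound}, the right-hand side of \eqref{sequence} satisfies \eqref{split} on $(0,T)\times B$, with $S_n=S_n^\ell+Z_n$ and $\ell$ small. Theorem~\ref{T:compact} applies. Using also \eqref{bounds} near $t=0$ and $t=T$, and \eqref{tight}, we obtain for every ball $B$
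\begin{equation}\label{strong}
\vr_n\to\vr\ \text{in }L^1((0,T)\times\R^d)\cap L^m((0,T)\times B),\qquad p_n\to a\vr^m\ \text{in }L^1((0,T)\times B).
\end{equation}

Let $\ep>0$. By Step 2 there are continuous, compactly supported $\zeta$ and $\vw$ on $(0,T)\times\R^d$, with $0\le\zeta\le1$, such that
\[
\int\zeta\dd\tr\RR+\int(1-\zeta)\vr\dd z+\int\vr|\vu-\vw|^2\dd z<\ep .
\]
We have $\int\zeta\vr_n|\vu_n-\vw|^2\to\int\zeta\vr|\vu-\vw|^2+\int\zeta\dd\tr\RR$. It follows that
\[
\limsup_{n\to\infty}\int\vr_n\min\{1,|\vu_n-\vw|^2\}\dd z\le\ep .
\]
By \eqref{strong} we may replace $\vr_n$ by $\vr$ here. Hence $\vu_n\to\vu$ in measure with respect to $\vr\dd z$. Along a subsequence, $\vr_n\to\vr$ a.e., and $\vu_n\to\vu$ a.e.\ on $\{\vr>0\}$. In particular,
\begin{equation}\label{bounded}
\vr_nb(\vu_n)\to\vr\,b(\vu)\quad\text{in }L^1((0,T)\times\R^d)\quad\text{for every bounded continuous }b .
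\end{equation}
Since $\int_{\{|\vu_n|>V\}}|\vm_n|\dd z\le C/V$, this gives $\vm_n\to\vr\vu$ in $L^1$ and proves a).

If $g$ is unbounded, then $\int_{\{|\vu_n|>V\}}\vr_n|\vu_n|^2\dd z\le C/g(V)$ for $V$ large and $n\ge V$. By \eqref{bounded}, $\vr_n|\vu_n|^2\to\vr|\vu|^2$ in $L^1$, so $\RR=0$. This completes the proof of d).

\smallskip\noindent\emph{Step 4: the limit equation.}
The pressure converges by \eqref{strong}, and the friction by \eqref{gbound} and \eqref{bounded}. The interaction force converges by \eqref{strong} and \eqref{Kbound}, since $1/\theta>1$.

For the alignment, fix a test function $\vp$ and write $J_n\cdot[\vp]=U_n\cdot W_n$, where
\[
U_n=(\psi_n\vr_n\vr_n')^{1/q'}G_n([\vu_n]),\qquad W_n=(\psi_n\vr_n\vr_n')^{1/q}[\vp].
\]
Define $U$ and $W$ in the same way from $\psi$, $G$, $\vr$ and $\vu$. Then
\[
|W_n-W|^q\le\big((\psi-\psi_n)\vr\vr'+\psi|\vr_n\vr_n'-\vr\vr'|\big)|[\vp]|^q .
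\]
The integral of the first term tends to zero by dominated convergence. For the second we use \eqref{strong}, together with \eqref{young} on $|x-y|<1$ and the boundedness of $\psi$ elsewhere. Thus $W_n\to W$ in $L^q((0,T)\times\R^{2d})$.

By \eqref{elementary}, $U_n$ is bounded in $L^{q'}$. On the set $\{\vr\vr'>0\}$ it converges to $U$ almost everywhere, hence weakly. Since $W$ vanishes outside this set, $\int U_n\cdot W_n\to\int U\cdot W$. This proves b).

Finally, Fatou's lemma shows that $\fd$ dominates the measure with density $\int\psi\vr\vr'|[\vu]|^q\dd y$. By \eqref{defect2} it also dominates $(\psi*\vr)\tr\RR$. These two measures are mutually singular, so $\fd$ dominates their sum, and c) follows. The bounds on the energy and on the friction of the limit follow from \eqref{bounds} by lower semicontinuity.
\end{proof}

\subsection{Vanishing viscosity limit: proof of Theorem~\ref{T:exist}}

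Let $(\vr_n,\vu_n)$ be given by Proposition~\ref{P:approx}, and fix $T$. We have $E_n(0)\to E_0$. The bound \eqref{bounds} follows from \eqref{energyn} and the last inequality in \eqref{elementary}; by weak lower semicontinuity, the energy bound extends from almost every time to every time. The viscous term in \eqref{approx} is $\Div Z_n$, with $\|Z_n\|_{L^2}\le Cn^{-1/2}$.

Proposition~\ref{P:stab} and a diagonal argument in $T$ give a global triple $(\vr,\vu,\RR)$ that solves the equations and takes the data $(\vr_0,\vm_0)$. For every $t$ we have $E(t)\le\liminf E_n(t)$, by convexity and because $K$ is continuous and nonnegative. We apply Fatou's lemma to $\vr_n(g_n(|\vu_n|)|\vu_n|^2+c_g)\ge0$, and use c) for the alignment. Then \eqref{energyn} yields \eqref{energy}. Part i) of the theorem follows from d). \qed

\subsection{Properties of solutions}

\begin{Lemma}\label{L:cons}
Every generalized solution has mass $M$ at all times. If $g\equiv\kappa$, then $\int\vr\vu(t)\dd x=e^{-\kappa t}\int\vm_0\dd x$. If $|x|\vr_0\in L^1$, then
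\[
\int x\vr(t)\dd x=\int x\vr_0\dd x+\int_0^t\!\!\int\vr\vu\dd x\dd s .
\]
\end{Lemma}

\begin{proof}
Since $\vr\vu\in L^\infty(0,T;L^1)$, the first and last assertions follow by testing the continuity equation with truncations of $1$, $|x|$ and $x$ that have uniformly bounded gradients.

For the momentum, use in \eqref{weak} a smooth function of time multiplied by $\zeta(x/L)\mathbf e$. Here $\mathbf e$ is a constant vector and $\zeta\in C_c^\infty$ equals one near the origin. As $L\to\infty$, the terms containing $\nabla_x\vp$ are $O(1/L)$. The alignment term tends to zero by dominated convergence, because $|[\vp]|\le C\min\{1,|x-y|/L\}$. The interaction term tends to zero because $\nabla K$ is odd and integrable against $\vr\vr'$. What remains is the equation $\frac{\rm d}{{\rm d}t}\int\vr\vu\dd x=-\kappa\int\vr\vu\dd x$.
\end{proof}

\section{Long time asymptotics}\label{S:long}

We prove Theorem~\ref{T:long}. By \eqref{energy} and weak lower semicontinuity, $E(t)\le E_0$ for all $t$, and
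\begin{equation}\label{finite}
\int_0^\infty D\dd t+\frac12\int_{(0,\infty)\times\R^d}\psi*\vr\dd\tr\RR\le E_0 .
\end{equation}
Since $\int\vr\,K*\vr\dd x\le2E_0$, for every $t$ there is a point $X(t)$ with
\begin{equation}\label{center}
\int K(x-X(t))\vr(t,x)\dd x\le\frac{2E_0}M .
\end{equation}
As $K\to\infty$ at infinity, the densities $\vr(t,X(t)+\cdot)$ are tight.

Let $t_n\to\infty$, and let $(\vr_n,\vu_n,\RR_n)$ be the solution translated so that $(t_n,X(t_n))$ becomes the origin. By \eqref{tight}, the densities $\vr_n(t)$, $0\le t\le1$, are tight. Hence $\psi*\vr_n\ge c_B>0$ on $[0,1]\times B$ for every ball $B$, and \eqref{finite} gives $|\RR_n|((0,1)\times B)\to0$.

We may therefore apply Proposition~\ref{P:stab} on $[0,1]$, without truncations and with $Z_n=-\RR_n$. Denote the limit by $(\tilde\vr,\tilde\vu,\tilde\RR)$. By \eqref{finite}, the right-hand side of c) is zero. Since $\psi>0$, we conclude that $\tilde\RR=0$ and that, for a.e.\ $t$, the field $\tilde\vu(t,\cdot)$ is constant on $\{\tilde\vr(t,\cdot)>0\}$. By the strong convergence of the momentum and Lemma~\ref{L:cons}, this constant is $\vu_\infty$. In particular $\vm_n-\vr_n\vu_\infty\to0$ in $L^1((0,1)\times\R^d)$. The sequence $t_n$ was arbitrary, so i) follows.

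The limit continuity equation gives $\tilde\vr(t,x)=\vr_s(x-t\vu_\infty)$, where $\vr_s=\tilde\vr(0)$ has mass $M$. In the momentum equation the two inertial terms cancel, the alignment vanishes, and $\kappa\vu_\infty=0$. What remains is \eqref{balance}. This proves ii).

If $K(x)/|x|\to\infty$, then \eqref{center} shows that $|x|$ is uniformly integrable against $\vr(t,X(t)+\cdot)$. The center of mass therefore stays within a bounded distance of $X(t)$, and may replace it in the argument above. The first moment then passes to the limit, so $\vr_s$ is centered. The formula for $X(t)$ follows from Lemma~\ref{L:cons}. \qed

\section{Extensions -- Hydrodynamic system with fractional viscosity}\label{S:ext}

If $q=2$, $\psi$ is a multiple of $|x|^{-d-2s}$, and the two density factors in \eqref{align} are omitted, the alignment force becomes $-(-\Delta_x)^s\vu$. For $s<1$ the dissipation again fails to control $\Div\vu$. It does, however, act in the vacuum, and no superlinear term is needed.

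\begin{Theorem}\label{T:frac}
Let $d\in\{2,3\}$, $0<s<1$ and $m>d/(2s)$. Assume {\bf (HI)}, {\bf (HF)} and \eqref{data}. Then \eqref{main}, with $\mathcal A$ replaced by $-(-\Delta_x)^s\vu$, has a global distributional solution with $\vu\in L^2(0,T;\dot H^s(\R^d))$ for all $T$. It satisfies \eqref{energy} with $\RR=0$ and $D=\|(-\Delta_x)^{s/2}\vu\|_{L^2}^2$.
\end{Theorem}

The choice $K=g=0$ is allowed. At $s=1$ the condition on $m$ becomes the classical condition $m>d/2$ of \cite{FNP,Fe}.

\begin{proof}
In \eqref{approx}, replace the alignment force by $-(-\Delta_x)^s\vu$, with $\vu$ extended by zero. This linear term is dissipative, and it is compact from $W_0^{1,2}(B_n)$ to $W^{-1,2}(B_n)$. In the effective flux identity it is paired with test fields that are bounded in $L^2(0,n;W_0^{1,2})$ and converge uniformly, hence converge in $L^2(0,n;H^s)$. So Proposition~\ref{P:approx} still holds, and the energy inequality now bounds $\vu_n$ in $L^2(0,T;\dot H^s)$. Let $\vu$ be a weak limit.

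Split the singular integral that defines $(-\Delta_x)^s\vu_n$ at $|x-y|=\ell$, as in Step 1 of Proposition~\ref{P:stab}. By the Cauchy--Schwarz inequality, on $(0,T)\times B$,
\[
\|F_n^\ell\|_{L^2}\le C\ell^{-s},\qquad\|S_n^\ell\|_{L^2}\le C\ell^{1-s}.
\]
These bounds replace \eqref{alignsplit}, and the rest of that step is unchanged.

Since $m>d/(2s)$, the space $L^{2m/(m+1)}(B)$ embeds compactly in $H^{-s}(\R^d)$. Therefore $\vr_n$ and $\vm_n$, multiplied by any spatial cutoff, converge strongly in $C([0,T];H^{-s})$. Pairing them with $\vu_n$ gives $\vm_n\weak\vr\vu$ and $\vm_n\otimes\vu_n\weak\vr\vu\otimes\vu$. Thus $\RR=0$, and Theorem~\ref{T:compact} gives \eqref{strong}. The friction, the interaction force and the energy inequality are handled as in Section~\ref{S:exist}. The fractional term passes to the limit by linearity.
\end{proof}

\end{document}
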